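\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\begin{center}
{\LARGE Descent modulus, local minima and the Sard property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\noindent\textbf{Abstract.} Daniilidis, Miclo and Salas proved that a continuous coercive function is determined by its descent modulus, if this is finite everywhere, and by its values on the whole critical set. We relax both requirements by means of an exact formula. If $f$ and $g$ have the same, possibly infinite, descent modulus and agree at their local minimizers, then the oscillation of $f-g$ equals the measure of the set of values that $f-g$ takes where the modulus is $0$ or $+\infty$. A version without coercivity holds in complete metric spaces. For the metric slope in $\R^n$ we obtain two sharp results. A Borel set can be exempted from the finiteness assumption if and only if it is countable. Agreement at local minimizers suffices in the class $\cC^{n-1,1}$, and for $n\ge2$ it does not suffice in $\cC^{n-1,\alpha}$ for any $\alpha<1$. For semialgebraic functions it always suffices, even if the slope takes infinite values.

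\tableofcontents

\section{Introduction}

Boulmezaoud, Cieutat and Daniilidis \cite{BCD} discovered that a $\cC^2$ convex function on a Hilbert space, if bounded from below, is determined up to a constant by the norm of its gradient. Smoothness was removed in \cite{PSV} and the Hilbert structure in \cite{TZ}. In \cite{DS} convexity was traded for coercivity: on a metric space, a continuous coercive function with finite metric slope is determined by this slope and by its values at the critical points.

Daniilidis, Miclo and Salas \cite{DMS} then isolated three properties of the slope that are responsible for this phenomenon. They called any operator $T$ with these properties a \emph{descent modulus}, and proved the determination theorem for all such operators on all topological spaces. Daniilidis, Le and Salas \cite{DLS} obtained a counterpart for noncoercive functions on complete metric spaces.

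The nonconvex results of \cite{DS,DMS,DLS} share two assumptions. The modulus must be finite wherever the function is, and the function must be known at every critical point, including saddle points and local maximizers. Both assumptions concern the set
\[
D=\{x:\ T[f](x)=0\ \text{ or }\ T[f](x)=+\infty\}.
\]
In this work we compute how much information is lost on $D$. We show that two continuous coercive functions with $T[f]=T[g]$, which agree at their local minimizers, satisfy
\begin{equation}\label{eq:intro}
\sup(f-g)-\inf(f-g)=\cL\big((f-g)(D)\big),
\end{equation}
where $\cL$ is the Lebesgue measure. Thus determination is equivalent to a Sard property of $f-g$. The theorem of \cite{DMS} corresponds to the case where $(f-g)(D)$ is a single point.

One would like the right-hand side of \eqref{eq:intro} to vanish automatically, at least for the slope of $\cC^1$ functions on $\R^n$. We show that this is false for $n\ge 2$, and we find the exact H\"older class in which it becomes true.

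\section{Notation and Preliminaries}

We write $a_+=\max\{a,0\}$ and $[f\le a]=\{x: f(x)\le a\}$, and similarly for other relations. We set $\osc f=\sup f-\inf f$. The Lebesgue outer measure on $\R$ is denoted by $\cL$, and a set $A$ is \emph{null} if $\cL(A)=0$. The class $\cC^{k,\alpha}$ consists of the $\cC^k$ functions whose $k$-th derivative is locally $\alpha$-H\"older.

As in \cite{DMS}, a function $f:X\to\R$ on a nonempty topological space is \emph{coercive} if $[f\le a]$ is compact for all $a<\sup f$, and $\cK(X)$ is the set of continuous coercive functions. On a metric space, the \emph{metric slope} is
\[
|\nabla f|(x)=\limsup_{z\to x}\frac{(f(x)-f(z))_+}{d(x,z)},
\]
with value $0$ at isolated points. It equals $\|\nabla f(x)\|$ at points of differentiability in $\R^n$.

Throughout, $\cF\subset\R^X$ is a \emph{translation cone}: $rf+c\in\cF$ whenever $f\in\cF$, $r\ge0$ and $c\in\R$.

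\begin{definition}[Descent modulus, {\cite[Definition 3.1]{DMS}}]
An operator $T:\cF\to[0,+\infty]^X$ is a \emph{descent modulus} if, for all $f,g\in\cF$ and $x\in X$:
\begin{itemize}
\item[(D1).] $T[f](x)=0$ whenever $x\in\argmin f$;
\item[(D2).] $T[f](x)\ge T[g](x)$ whenever $(f(x)-f(z))_+\ge(g(x)-g(z))_+$ for all $z\in X$;
\item[(D3).] $T[rf](x)>T[f](x)$ whenever $r>1$ and $0<T[f](x)<+\infty$.
\end{itemize}
The \emph{critical set} of $f$ is $\cZ_T(f)=\{x: T[f](x)=0\}$.
\end{definition}

\subsection{State-of-the-art}

Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 3.5]{DMS}}]\label{thm:DMS}
Let $T$ be a descent modulus on $\cF\subset\cK(X)$, and let $f,g\in\cF$ and $c\in\R$. If $T[f]=T[g]<+\infty$ on $X$ and $f=g+c$ on $\cZ_T(f)$, then $f=g+c$.
\end{theorem}

The original proof uses transfinite induction. In \cite[Section 2.1]{DLS} this is replaced by a maximum principle, and the functions may equal $+\infty$ outside a common domain. In \cite[Theorem 3.6]{DLS} coercivity is replaced by completeness, a compatibility condition between $T$ and the metric, and a boundary condition at infinity. These results serve as uniqueness theorems for eikonal equations in metric spaces, see \cite{STV}.

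Finiteness cannot simply be deleted, as a Cantor staircase shows \cite[Example 3.3]{DS}. A reduction of the set where $f=g+c$ is required appears in \cite[Section 5.1]{DMS}, for Markov generators on finite sets. We know of no earlier weakening of either assumption for general descent moduli. In weak KAM theory, a connection between Sard-type theorems and uniqueness for Hamilton--Jacobi equations is well established, see \cite{FFR}.

\subsection{Description of the current work}

Section \ref{sec:top} contains the main result, Theorem \ref{thm:main}. It gives \eqref{eq:intro} under assumptions weaker than those announced above. Section \ref{sec:metric} proves the formula for metrically compatible moduli without coercivity. Section \ref{sec:eucl} treats the slope in $\R^n$: the smoothness threshold, the sets on which the slope may be infinite, and definable functions. The examples that make the first two of these results sharp are constructed in Section \ref{sec:constr}.

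\section{Determination in topological spaces}\label{sec:top}

Let $X$ be a topological space and $T$ a descent modulus on $\cF$. In this section we assume that
\begin{equation}\label{eq:H}\tag{H}
f,g\in\cF\text{ are lower semicontinuous and coercive, and }h:=f-g\text{ is continuous.}
\end{equation}
This holds for every pair if $\cF\subset\cK(X)$.

\begin{definition}[Well]
A nonempty closed set $W\subset X$ is a \emph{well} of $g$ if $g$ is constant on $W$ and takes strictly larger values on $O\setminus W$, for some open set $O\supset W$.
\end{definition}

Every point of a well is a local minimizer, and $\argmin g$ is a well.

For $s<\sup h$ we set
\[
m(s)=\min\{g(x):\ h(x)\ge s\},\qquad W_s=[h\ge s]\cap[g\le m(s)].
\]
The minimum is attained. Indeed, if the infimum is smaller than $\sup g$ this follows from compactness, and otherwise $g$ is constant on $[h\ge s]$. For the same reason $g$ has a global minimum. Hence $m$ is nondecreasing and bounded from below, and $W_s$ is nonempty and closed.

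The next lemma does not involve $T$. Its use of the differentiability of $m$ is an instance of Struwe's monotonicity trick \cite{Struwe}.

\begin{lemma}[Constrained minimizers]\label{lem:key}
Assume \eqref{eq:H}.
\begin{itemize}
\item[(a).] For every $s<\sup h$, either $W_s$ meets $[h=s]$ or $W_s$ is a well of $g$.
\item[(b).] For almost every $s<\sup h$ there is $r>1$ such that every $x\in W_s$ satisfies
\begin{equation}\label{eq:dom}
(f(x)-f(z))_+\ge r\,(g(x)-g(z))_+\qquad\text{for all }z\in X.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a). If $W_s$ misses $[h=s]$, it lies in the open set $O=[h>s]$, and $g>m(s)$ on $O\setminus W_s$.

(b). By Lebesgue's theorem, $m$ has a finite derivative at almost every $s$. Fix such an $s$. Since $m$ is bounded from below, there is $L>0$ with $m(s)-m(s')\le L(s-s')$ for all $s'<s$.

Let $x\in W_s$ and $z\in X$. We may assume $g(z)<g(x)=m(s)$. Then $h(z)<s$ and $g(z)\ge m(h(z))$, so
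\[
g(x)-g(z)\le m(s)-m(h(z))\le L\,(s-h(z))\le L\,(h(x)-h(z)).
\]
As $f=g+h$, this gives \eqref{eq:dom} with $r=1+1/L$.
\end{proof}

\begin{theorem}[Comparison principle]\label{thm:comp}
Assume \eqref{eq:H}, and let $D\subset X$ and $c\in\R$ be such that
\begin{itemize}
\item[(i).] $T[f](x)\le T[g](x)$ and $0<T[g](x)<+\infty$, for all $x\notin D$; and
\item[(ii).] every well of $g$ contained in $D$ meets $[h\le c]$.
\end{itemize}
Set $E=D\cap[h>c]$. Then $h(E)$ contains almost every $s$ with $c<s<\sup h$, and
\[
(\sup h-c)_+=\cL(h(E))\le\cL(f(E)).
\]
\end{theorem}

\begin{proof}
Let $s>c$ and $r>1$ be as in Lemma \ref{lem:key}(b). If some $x\in W_s$ were outside $D$, then (D2) and (D3) would give $T[f](x)\ge T[rg](x)>T[g](x)$, contrary to (i). Hence $W_s\subset E$. By (ii), $W_s$ is not a well, so Lemma \ref{lem:key}(a) provides a point
\begin{equation}\label{eq:xs}
x_s\in E\qquad\text{with}\qquad h(x_s)=s,\quad g(x_s)=m(s).
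\end{equation}
This proves the first assertion and the equality. Since $f(x_s)=s+m(s)$ and $m$ is nondecreasing, the map $f(x_s)\mapsto s$ is well defined and $1$-Lipschitz on a subset of $f(E)$. The inequality follows.
\end{proof}

\begin{theorem}[Determination and defect formula]\label{thm:main}
Assume \eqref{eq:H}, and let $D\subset X$ and $c\in\R$ be such that
\begin{itemize}
\item[(i).] $0<T[f](x)=T[g](x)<+\infty$, for all $x\notin D$; and
\item[(ii).] every well of $f$ or of $g$ contained in $D$ has a point where $f=g+c$.
\end{itemize}
Then
\begin{equation}\label{eq:defect}
\osc(f-g)=\cL\big((f-g)(D)\big).
\end{equation}
Moreover, $f=g+c$ if and only if $(f-g)(D)$ is null. This is the case if $f$ and $g$ both map $D\setminus[f=g+c]$ to null sets.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:comp} to $(f,g,c)$ and to $(g,f,-c)$. We find that $h(D)$ contains almost every point of $(\inf h,\sup h)$, which gives \eqref{eq:defect}. By (D1), the well $\argmin g$ lies in $D$, so $h$ takes the value $c$. Hence $\osc h=0$ means $h\equiv c$. The last assertion follows from the inequality in Theorem \ref{thm:comp}.
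\end{proof}

The following criterion restricts the values of only one of the two functions.

\begin{corollary}[Countably many exceptional levels]\label{cor:count}
Assume \eqref{eq:H} and condition (i) of Theorem \ref{thm:main}. Suppose that $f=g+c$ at every local minimizer of $f$ or of $g$ lying in $D$, and that $f$ takes at most countably many values on $D\setminus[f=g+c]$. Then $f=g+c$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:comp} gives $f\le g+c$. Suppose that $\sup(g-f)>-c$, and use \eqref{eq:xs} for $(g,f,-c)$. For uncountably many $s>-c$ we obtain $x_s\in D$ which minimizes $f$ on $[g-f\ge s]$ and satisfies $(g-f)(x_s)=s$. By assumption, $f(x_s)=f(x_{s'})$ for some $s<s'$. Then $x_{s'}$ minimizes $f$ on the open set $[g-f>s]$. It is thus a local minimizer in $D$ at which $f\neq g+c$, a contradiction.
\end{proof}

\begin{remark}
(i). Theorem \ref{thm:DMS} follows by taking $D=\cZ_T(f)$, since then $(f-g)(D)=\{c\}$.

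(ii). Local minimizers are critical for the metric slope. So, by Corollary \ref{cor:count}, a function $f\in\cK(X)$ is determined within $\cK(X)$ by its slope and its values on the critical set, as soon as the slope is finite outside countably many level sets of $f$.

(iii). Theorem \ref{thm:comp} has a one-dimensional ancestor in Zygmund's monotonicity lemma \cite[Chapter VI, \S7]{Saks}, where an exceptional set is also measured through its image.
\end{remark}

\begin{example}[Continuity of the difference is needed]
On $[0,1]$ let $g(t)=t$, and let $f(t)=t$ for $t\le1/2$ and $f(t)=t+1$ for $t>1/2$. Both functions are lower semicontinuous, vanish at $0$, and have slope $1$ on $(0,1]$. Formula \eqref{eq:defect} fails with $D=\{0\}$.\hfill$\Diamond$
\end{example}

\section{Determination in complete metric spaces}\label{sec:metric}

Let $(X,d)$ be a metric space. The two notions below are adapted from \cite{DLS}. There, compatibility is imposed on functions of finite modulus. Since we allow infinite values, we impose it on all of $\cF$.

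\begin{definition}[Metric compatibility]
A descent modulus $T$ is \emph{metrically compatible} if for each $\rho>0$ there is an increasing homeomorphism $\theta_\rho$ of $[0,+\infty)$ with the following property. Whenever $u,v\in\cF$ and $T[u](x)<\delta<T[v](x)$, some $z\in X$ satisfies
\[
(u(x)-u(z))_+<(1+\rho)(v(x)-v(z))\quad\text{and}\quad\theta_\rho(\delta)\,d(x,z)<v(x)-v(z).
\]
A sequence $(z_j)$ is \emph{asymptotically critical} for $g$ if it has no convergent subsequence, all $T[g](z_j)$ are finite, and $\sum_j\theta_\rho(T[g](z_j))\,d(z_j,z_{j+1})<+\infty$ for some $\rho>0$.
\end{definition}

For instance, the metric slope is metrically compatible with $\theta_\rho(\delta)=\delta$.

\begin{theorem}[Defect formula without coercivity]\label{thm:metric}
Let $T$ be metrically compatible. Let $f,g\in\cF$ be bounded from below, with complete sublevel sets and with $h=f-g$ continuous. Set $D=\{x: T[f](x)\in\{0,+\infty\}\}$, let $c\in\R$, and assume that
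\begin{itemize}
\item[(i).] $T[f]=T[g]$;
\item[(ii).] $f=g+c$ at every local minimizer of $f$ or of $g$ lying in $D$; and
\item[(iii).] $\liminf_j|h(z_j)-c|=0$ for every asymptotically critical sequence along which $f$ or $g$ converges in $\R$.
\end{itemize}
Then \eqref{eq:defect} holds. If $h(D)$ is null, or if $f(D)$ and $g(D)$ are null, then $f=g+c$.
\end{theorem}

The proof iterates Ekeland's principle \cite{Ekeland}. This principle was used for slope determination in \cite{IZ}.

\begin{proof}
By (D2), $T$ is invariant under addition of constants, so we may take $c=0$. Set $E=D\cap[h>0]$. We prove that
\begin{equation}\label{eq:one}
\sup h\le\cL(k(E))\qquad\text{for }k=f-\kappa g,\quad\kappa\in\{0,1\}.
\end{equation}
This suffices. Indeed, \eqref{eq:one} and its symmetric version give the last assertion. For $\kappa=1$ their sum gives $\osc h\le\cL(h(D))$, and the reverse inequality is trivial.

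Suppose that \eqref{eq:one} fails. Choose $x_0\in X$ and an open set $O\supset k(E)$ with $\cL(O)<h(x_0)$. Choose $\varepsilon>0$ such that
\[
b:=h(x_0)-\cL(O)-\varepsilon\,(g(x_0)-\inf g)>0,
\]
and write $\sqrt{1+\varepsilon}=r=1+\rho$. The function $\psi(t)=t-\cL(O\cap(-\infty,t])$ is nondecreasing, $1$-Lipschitz, and locally constant on $O$. Define
\[
\Phi=\psi\circ k-(1-\kappa+\varepsilon)g,\qquad S=[g\le g(x_0)]\cap[\Phi\ge\Phi(x_0)].
\]
Since $k=h+(1-\kappa)g$, the function $\Phi$ is a continuous function of $(h,g)$ which decreases in $g$. As $g$ is lower semicontinuous, $\Phi$ is upper semicontinuous, and so $S$ is complete. From $h-\cL(O)\le\Phi+\varepsilon g\le h$ we get $h\ge b$ on $S$.

\smallskip
\emph{Claim. For each $x\in S$ there is $z\in S$ with $g(z)<g(x)$. If $0<\delta<T[g](x)$, one can also require $\theta_\rho(\delta)d(x,z)\le r(g(x)-g(z))$.}

\smallskip
If $x\notin D$, then (D3) provides $\delta'$ with $T[f](x)=T[g](x)<\delta'<T[rg](x)$. Compatibility for the pair $(f,rg)$ gives a point $z$ with
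\[
\theta_\rho(\delta')d(x,z)<r(g(x)-g(z)),\qquad k(x)-k(z)<(1-\kappa+\varepsilon)(g(x)-g(z)).
\]
Hence $g(z)<g(x)$ and $\Phi(z)\ge\Phi(x)$, and $z$ is as required.

If $x\in D$, then $x\in E$, and by (ii) $x$ is not a local minimizer of $g$. When $z\to x$ with $g(z)<g(x)$, lower semicontinuity gives $g(z)\to g(x)$, hence $k(z)\to k(x)\in O$. So all points of $[g<g(x)]$ close enough to $x$ belong to $S$. This settles the case $T[g](x)=0$. If $T[g](x)=+\infty$, apply compatibility to the pair $(0,g)$ with $\delta'>\delta$. It gives $z$ with
\[
\theta_\rho(\delta')d(x,z)<g(x)-g(z)\le g(x)-\inf g .
\]
For large $\delta'$ this point is close to $x$ and thus lies in $S$. The claim is proved.

\smallskip
Starting from $z_0=x_0$, Ekeland's principle in $S$ yields points $z_j\in S$, $j\ge1$, such that
\[
2^{-j}d(z_{j-1},z_j)\le g(z_{j-1})-g(z_j),\qquad g(z_j)-g(z)\le2^{-j}d(z_j,z)\quad\text{for all }z\in S.
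\]
A cluster point of $(z_j)$ would minimize $g$ on $S$, which the claim excludes. The claim also shows that $T[g](z_j)$ is finite and that $\theta_\rho(T[g](z_j))\le r2^{-j}$. Therefore
\[
\sum_{j\ge1}\theta_\rho(T[g](z_j))\,d(z_j,z_{j+1})\le2r\,(g(z_1)-\inf g).
\]
Thus $(z_j)_{j\geq 1}$ is asymptotically critical, $g(z_j)$ converges, and $h(z_j)\ge b$. This contradicts (iii).
\end{proof}

\begin{remark}
Only the sublevel sets need to be complete. Hence the theorem applies to lower semicontinuous extended-valued functions on a complete space, after restriction to their common domain.
\end{remark}

\section{The paradigm of the Euclidean slope}\label{sec:eucl}

From now on $X=\R^n$ and $T[f]=|\nabla f|$.

\subsection{Two sharp thresholds}

\begin{theorem}[Smooth determination from local minima]\label{thm:smooth}
\leavevmode
\begin{itemize}
\item[(a).] Let $f,g\in\cC^1(\R^n)$ be coercive, with $\|\nabla f\|=\|\nabla g\|$ and $f-g\in\cC^{n-1,1}$. If every well of $f$ or of $g$ has a point where $f=g+c$, then $f=g+c$.
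\item[(b).] Let $n\ge2$ and $0<\alpha<1$. There are coercive functions $f\ne g$ in $\cC^{n-1,\alpha}(\R^n)$ with $\|\nabla f\|=\|\nabla g\|$, which have the same unique local minimizer and coincide near it.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a)]
The set $D=[\nabla f=0]=[\nabla g=0]$ consists of critical points of $f-g$. The critical values of a $\cC^{n-1,1}$ function on $\R^n$ form a null set, by Bates' version of Sard's theorem \cite{Bates} (for $n=1$ the classical theorem for $\cC^1$ functions is enough). Theorem \ref{thm:main} applies.
\end{proof}

\begin{theorem}[Removable sets]\label{thm:remov}
For a Borel set $I\subset\R^n$, $n\ge1$, the following are equivalent:
\begin{itemize}
\item[(a).] $I$ is at most countable.
\item[(b).] If $f,g\in\cK(\R^n)$ have the same slope at every point, this slope is finite outside $I$, and $f=g$ on the critical set, then $f=g$.
\end{itemize}
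\end{theorem}

\begin{proof}[Proof of (a)$\Rightarrow$(b), and of the converse for $n=1$]
Let $D$ be the union of $I$ and the critical set. If $I$ is countable, so is $(f-g)(D)$, and Theorem \ref{thm:main} gives $f=g$.

For the converse we use a classical construction which goes back to Hahn \cite{Hahn}. An uncountable Borel set $I\subset\R$ contains a null Cantor set $K$. Let $\nu$ be a nonatomic probability measure on $K$, and let $p<\min K$. Set
\[
\varphi=1+\sum_k\big(1-\dist(\cdot,K)/\delta_k\big)_+,
\]
where $\delta_k\downarrow0$ so fast that the series is integrable. Define $g(t)=|\int_p^t\varphi|$ and $f(t)=g(t)+\nu((-\infty,t])$. Both slopes equal $0$ at $p$, $+\infty$ on $K$, and $\varphi\in[1,+\infty)$ elsewhere. We have $f(p)=g(p)$ and $f\ne g$.
\end{proof}

The remaining parts of both theorems are proved in Subsection \ref{ssec:end}.

\subsection{Definable functions}

Here \emph{definable} refers to an o-minimal structure on the real field, for instance the semialgebraic one. We use two standard facts \cite{DM}. First, a definable family of nonempty sets has a definable selection. Second, the domain of a definable function of one variable splits into finitely many points and open intervals, on each of which the function is $\cC^1$ and either constant or strictly monotone.

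A definable function can have infinite slope at every level, as $y+\sqrt[3]{x}$ does on the line $x=0$. Nevertheless, no assumption on this set is needed.

\begin{theorem}[Definable determination]
Let $f,g\in\cK(\R^n)$ be definable, with $|\nabla f|=|\nabla g|$ as functions into $[0,+\infty]$. If every well of $f$ or of $g$ has a point where $f=g+c$, then $f=g+c$.
\end{theorem}

\begin{proof}
Let $Z$ be the common critical set and $h=f-g$.

\emph{Step 1: $h(Z)$ is finite.} Otherwise this definable set contains an interval. On a subinterval there is a $\cC^1$ curve $\xi$ in $Z$ such that $h(\xi(s))=s$ and $f\circ\xi$, $g\circ\xi$ are $\cC^1$. Both compositions have zero derivative, because the slopes vanish on $Z$. This contradicts $(h\circ\xi)'=1$.

\emph{Step 2: a point $x$ satisfying \eqref{eq:dom} with $r>1$ is a local minimizer of $g$.} Suppose not. Then $\mu(t)=\min\{g(z):\|z-x\|\le t\}$ is smaller than $g(x)$ for $t>0$ and tends to $g(x)$ as $t\downarrow0$. Let $\gamma(t)$ be a definable selection of minimizers. For small $t>0$, the maps $\mu$ and $\gamma$ are $\cC^1$ and $\mu$ is strictly decreasing, so $\|\gamma(t)-x\|=t$.

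Each coordinate of $\gamma'(t)$ has a limit in $[-\infty,+\infty]$ as $t\downarrow0$. By the mean value theorem, the unit vector $(\gamma(t)-x)/t$ has the same limit. Hence $\|\gamma'(t)\|\to1$.

We have $g(z)\ge\mu(\|z-x\|)$ for all $z$, with equality at $\gamma(t)$. Therefore
\[
|\nabla f|(\gamma(t))=|\nabla g|(\gamma(t))\le|\mu'(t)|.
\]
Fix $r'\in(1,r)$. For small $t$, the lower right Dini derivative of the continuous function $f\circ\gamma-r'\mu$ is at least $(r'-\|\gamma'(t)\|)|\mu'(t)|\ge0$. So this function is nondecreasing near $0$, and
\[
f(x)-f(\gamma(t))\le r'\,\big(g(x)-g(\gamma(t))\big).
\]
This contradicts \eqref{eq:dom}.

\emph{Step 3.} Suppose that $\sup h>c$. Choose $s\in(c,\sup h)\setminus h(Z)$ as in Lemma \ref{lem:key}(b). By Step 2, $W_s\subset Z$, so $W_s$ misses $[h=s]$. Then $W_s$ is a well of $g$ contained in $[h>c]$, which is impossible. Thus $h\le c$, and $h\ge c$ by symmetry.
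\end{proof}

\section{Equal slopes with a single local minimizer}\label{sec:constr}

Let $n\ge2$. We look for functions $f=u+v$ and $g=u-v$. By Baillon's remark, recorded in \cite[Section 2.1]{DMS}, their gradients have equal norms exactly when $\nabla u\perp\nabla v$. As in Whitney's example \cite{Whitney}, $v$ will map a Cantor set onto an interval. The additional difficulties are to keep the gradients orthogonal and to create no local minimizers.

We first build a model whose Cantor set lies on a line. Outside certain shells, one of the two gradients vanishes at each point, so orthogonality there survives any change of coordinates. This allows us to move the Cantor set.

\subsection{One-dimensional profiles}

Fix $N\ge2$. Choose $\lambda\in(0,1/3)$ and maps $\sigma_i(t)=t_i+\lambda t$, with $t_1<\dots<t_N$, such that the intervals $\sigma_i([-3,3])$ are disjoint subsets of $(-1,1)$. For a word $w=i_1\dots i_k$ of length $|w|=k\ge0$, let $\sigma_w=\sigma_{i_1}\circ\dots\circ\sigma_{i_k}$. Set
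\[
J_k=\bigcup_{|w|=k}\sigma_w([-1,1]),\qquad C=\bigcap_kJ_k.
\]
Then $C$ is a null Cantor set contained in the interior of each $J_k$.

Choose $\cC^\infty$ functions on $\R$ as follows:
\begin{itemize}
\item $V_0=0$ on $(-\infty,-1]$, $V_0=1$ on $[1,\infty)$, and $V_0'>0$ on $(-1,1)$;
\item $Q_0$ is nondecreasing, $Q_0=0$ on $(-\infty,-2]$, and $Q_0=1$ on $[-\frac32,\infty)$;
\item $P_0\to+\infty$ at $\pm\infty$, $P_0=0$ on $[-\frac32,\frac32]$, $P_0'<0$ on $(-\infty,-4)$, and $P_0'>0$ on $(-4,\infty)\setminus[-\frac32,\frac32]$.
\end{itemize}
Put $V_1=\frac1N\sum_iV_0\circ\sigma_i^{-1}$ and $Q_1=\frac1N\sum_iQ_0\circ\sigma_i^{-1}$. Note that $Q_1\le Q_0$.

Next, take $P_0(-\frac74)<c_1<\dots<c_N<0$. Take $a\in(0,1/N]$ so small that the intervals $c_i+aP_0([-3,3])$ are disjoint subsets of $(P_0(-\frac74),0)$. There is a smooth function $P_1\le P_0$ such that
\begin{gather*}
P_1=P_0\ \text{ for }|t|\ge2,\qquad P_1\circ\sigma_i=c_i+aP_0\ \text{ on }[-3,3],\\
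P_1'>0\ \text{ on }(-4,\infty)\setminus\textstyle\bigcup_i\sigma_i([-\frac32,\frac32]).
\end{gather*}
To obtain it, interpolate the $N$ prescribed pieces, with positive derivative, to a smooth function on $[-2,2]$ with values in $(P_0(-\frac74),0)$. Join this function to $P_0$ by a regularized minimum on $[-2,-1]$, and by a convex combination with increasing weight on $[\frac32,2]$.

Let $A$ stand for $V$, $Q$ or $P$, and put $a_V=a_Q=1/N$ and $a_P=a$. Define
\[
A_{k+1}=A_k+a_A^k\sum_{|w|=k}(A_1-A_0)\circ\sigma_w^{-1}.
\]
The function $A_1-A_0$ is supported in $[-2,2]$. So the summands have disjoint supports, and $A_k$ converges uniformly to a function $A_\infty$. Near each point outside $C$ the sequence is eventually constant. Since $A_1\circ\sigma_i-a_AA_0$ is constant on $[-3,3]$, induction gives
\begin{equation}\label{eq:ss1}
A_{k+j}\circ\sigma_w=c_{A,w}+a_A^kA_j\quad\text{on }[-3,3],\qquad|w|=k,\ j\ge0,
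\end{equation}
with constants $c_{A,w}$ independent of $j$. With $H_k=Q_k+P_k$, we obtain:
\begin{itemize}
\item[(P1).] $V_k'>0$ on $\inte J_k$. Outside $\inte J_k$ we have $V_k'=0$ and $V_j=V_k$ for all $j\ge k$.
\item[(P2).] $H_{k+1}\le H_k$, and $H_k$ is constant on a neighborhood of each component of $J_k$.
\item[(P3).] $P_\infty$ is nondecreasing on $[-4,\infty)$, and smooth with $P_\infty'>0$ on $(-4,\infty)\setminus C$.
\item[(P4).] $V_\infty$ is nondecreasing and $Q_\infty=V_\infty$.
\end{itemize}
For (P4), note that $Q_k-V_k=N^{-k}\sum_{|w|=k}(Q_0-V_0)\circ\sigma_w^{-1}$ is bounded by $N^{-k}$.

\subsection{The straight model}

Write points of $\R^n$ as $(t,y)\in\R\times\R^{n-1}$, and let $r=\|y\|$. Set
\[
B=\{|t|\le3,\ r\le3\},\qquad B'=\{|t|\le2,\ r\le2\},\qquad S_w(t,y)=(\sigma_w(t),\lambda^{|w|}y).
\]
Let $\chi:\R\to[0,1]$ be smooth and nonincreasing, with $\chi(r)=1$ if and only if $r\le1$, and $\chi(r)=0$ for $r\ge2$. Put $\eta(r)=\chi(r-1)$. Let $\beta$ be smooth and nondecreasing, vanish for $r\le2$, and tend to $+\infty$. Define
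\begin{align*}
V(t,y)&=V_0(t)+\sum_{j\ge0}\chi(r/\lambda^j)\,(V_{j+1}-V_j)(t),\\
A(t,y)&=A_0(t)+\sum_{j\ge1}\eta(r/\lambda^j)\,(A_j-A_{j-1})(t)\qquad(A=Q,P),\\
U(t,y)&=Q(t,y)+P(t,y)+\beta(r).
\end{align*}
The series converge uniformly and are locally finite outside $C\times\{0\}$. So these functions are continuous on $\R^n$ and smooth outside $C\times\{0\}$. For $A=V,Q,P$ we have $A(t,0)=A_\infty(t)$. By (P2), $U$ is nondecreasing in $r$. On $S_w(B')$ the first $|w|$ cutoffs of each series equal $1$, so \eqref{eq:ss1} gives
\begin{equation}\label{eq:ss2}
A\circ S_w=c_{A,w}+a_A^{|w|}A\quad\text{on }B'\qquad(A=V,Q,P).
\end{equation}

For $r>0$, let $k=k(r)$ be the least integer $k\ge0$ with $r>\lambda^k$. Then $r/\lambda^j\le1$ for $j<k$ and $r/\lambda^j>3$ for $j>k$. Writing $\chi_k=\chi(r/\lambda^k)<1$ and $\eta_k=\eta(r/\lambda^k)$, we get
\begin{equation}\label{eq:layer}
V=(1-\chi_k)V_k+\chi_kV_{k+1},\qquad
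U=\begin{cases}(1-\eta_k)H_{k-1}+\eta_kH_k,&k\ge1,\\ H_0+\beta(r),&k=0.\end{cases}
\end{equation}
All cutoffs of index $j\neq k$ have zero derivative at $r$.

\begin{lemma}[Orthogonality]\label{lem:orth}
Let $(t,y)\notin C\times\{0\}$ and $\nabla V(t,y)\ne0$. Then $r>0$ and $t\in\inte J_{k(r)}$. If also $\nabla U(t,y)\ne0$, then the two gradients are orthogonal, and $(t,y)$ lies in $\R^n\setminus B'$ or in some $S_w((\inte B)\setminus B')$.
\end{lemma}

\begin{proof}
If $r=0$, then $t\notin C$ and $V$ is locally constant by (P1). So $r>0$; let $k=k(r)$. By (P1) and \eqref{eq:layer}, both $\partial_tV$ and $\partial_rV$ vanish unless $t\in\inte J_k$. For such $t$, (P2) gives $\partial_tU=0$.

If $\partial_rU\ne0$, then either $k=0$ and $r>2$, or $k\ge1$ and $2\lambda^k<r<3\lambda^k$. In both cases $\partial_rV=0$, and the point lies in one of the stated sets.
\end{proof}

\subsection{Moving the Cantor set}

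A \emph{block system} is a family of homotheties $R_w(x)=\rho_wx+b_w$, with $\rho_w>0$ and $R_\emptyset=\mathrm{id}$, such that for each $w$ the sets $R_{w1}(B),\dots,R_{wN}(B)$ are disjoint and contained in $\inte R_w(B')$. Its \emph{limit set} is
\[
K=\bigcap_k\bigcup_{|w|=k}R_w(B).
\]
For example, $(S_w)$ is a block system with limit set $C\times\{0\}$.

\begin{lemma}[Change of coordinates]\label{lem:psi}
For every block system there is a homeomorphism $\Psi$ of $\R^n$ such that
\begin{itemize}
\item[(a).] $\Psi$ is the identity outside $B'$, maps $S_w(B)$ onto $R_w(B)$, and equals $R_wS_w^{-1}$ on $S_w(B\setminus B')$;
\item[(b).] $\Psi$ is a $\cC^\infty$ diffeomorphism from $\R^n\setminus(C\times\{0\})$ onto $\R^n\setminus K$.
\end{itemize}
If $R_{i_1\dots i_k}=R_{i_1}\circ\dots\circ R_{i_k}$ for all words, one can also require $\Psi\circ S_w=R_w\circ\Psi$ on $B$.
\end{lemma}

\begin{proof}
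For each $w$ there is a diffeomorphism $\Phi_w$ of $\R^n$, compactly supported in $\inte B'$, with $\Phi_wS_i=R_w^{-1}R_{wi}$ on $B$ for all $i$. Indeed, shrink the blocks $S_i(B)$ about their centers, translate them to the centers of the target blocks, and expand them. Since $n\ge2$, this can be done inside $\inte B'$ without collisions. Extend the velocity field of this motion by a cutoff and integrate it.

Let $\Psi_0=\mathrm{id}$. Let $\Psi_{k+1}=R_w\Phi_wS_w^{-1}$ on each $S_w(B)$ with $|w|=k$, and $\Psi_{k+1}=\Psi_k$ elsewhere. By induction, $\Psi_k$ is a diffeomorphism that equals $R_wS_w^{-1}$ on $S_w(B)$ for $|w|=k$. For $j\ge k$, the map $\Psi_j$ sends each of these blocks onto $R_w(B)$, and it agrees with $\Psi_k$ outside $\bigcup_{|w|=k}S_w(B')$.

Since $\rho_{wi}\le\frac23\rho_w$, the diameters of the blocks tend to $0$ uniformly. So $\Psi_k$ and $\Psi_k^{-1}$ converge uniformly, and the limit $\Psi$ satisfies (a) and (b). For the last assertion take $\Phi_w$ independent of $w$. Then $\Psi_{k+1}S_i=R_i\Psi_k$ on $B$, and we pass to the limit.
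\end{proof}

\subsection{Removing the local minimizers}

The functions $U\pm V$ are constant on some open sets. To correct this we subtract a small function $\Theta=\sum_{k\ge0}\varepsilon_k\Theta_k$. We need two versions of it.

\smallskip
\emph{Smooth version.} Let $\Theta_k=\omega_k(t)\zeta_k(r)$. Here $\omega_k:\R\to[0,1]$ is smooth, has zero set $J_k$, and equals $1$ for $|t|\ge2$. We take $\zeta_0=e^{-r^2}$. For $k\ge1$ we take $\zeta_k=\exp(-1/(\lambda^{2k-2}-r^2))$ if $r<\lambda^{k-1}$, and $\zeta_k=0$ otherwise.

\smallskip
\emph{Lipschitz version.} Let $\Theta_k=\omega_k\zeta_k/(\omega_k+\zeta_k)$, with $0/0=0$. Here $\omega_k=\min\{1,\dist(t,J_k)\}$, $\zeta_0=e^{-r}$, and $\zeta_k=(\lambda^{k-1}-r)_+$ for $k\ge1$.

\smallskip
In both versions $\Theta_k$ is nonnegative, bounded, Lipschitz and nonincreasing in $r$, and it vanishes near $C\times\{0\}$. Fix a block system, and let $\Psi$ be given by Lemma \ref{lem:psi}. Then $\Theta_k\circ\Psi^{-1}$ is smooth with bounded derivatives, respectively bounded and Lipschitz. Choose $\varepsilon_k>0$ so small that $\varepsilon_k\Theta_k\circ\Psi^{-1}$ has $\cC^k$ norm, respectively bounded-Lipschitz norm, at most $2^{-k}$, and that
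\begin{equation}\label{eq:eps}
\varepsilon_k\operatorname{Lip}(\Theta_k)\le2^{-k-2}\min\{P_\infty'(t):\ t\in[-2,2]\setminus\inte J_k\}.
\end{equation}
The minimum is positive by (P3). In the smooth version, $\Theta\circ\Psi^{-1}$ is $\cC^\infty$ with zero gradient on $K$. In the other version it is Lipschitz. Finally, set
\[
F=U-\Theta+V,\qquad G=U-\Theta-V,\qquad f=F\circ\Psi^{-1},\qquad g=G\circ\Psi^{-1}.
\]

\begin{proposition}\label{prop:pair}
The functions $f,g$ belong to $\cK(\R^n)$, with $f=g$ for $t\le-2$ and $f=g+2$ for $t\ge2$. Moreover:
\begin{itemize}
\item[(a).] $|\nabla f|=|\nabla g|<+\infty$ outside $K$.
\item[(b).] The point $p=(-4,0)$ is the only local minimizer of $f$ and the only local minimizer of $g$.
\item[(c).] In the Lipschitz version, the slopes are positive outside $K\cup\{p\}$.
\end{itemize}
\end{proposition}

\begin{proof}
The functions $F,G$ differ from $P_0(t)+\beta(r)$ by bounded functions, $F-G=2V$, and $\Psi$ is the identity outside $B'$. This proves the first sentence. Next we note that
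\begin{equation}\label{eq:theta0}
\Theta(t,y)=0\qquad\text{if }r>0\text{ and }t\in J_{k(r)},
\end{equation}
because $\omega_j(t)=0$ for $j\le k(r)$ and $\zeta_j(r)=0$ for $j>k(r)$.

\smallskip
(a). Let $u=(U-\Theta)\circ\Psi^{-1}$ and $v=V\circ\Psi^{-1}$, and let $x\notin K$. Near $x$, the function $u$ is Lipschitz and $v$ is smooth. If $\nabla v(x)=0$, then $u+v$ and $u-v$ both have slope $|\nabla u|(x)$ at $x$.

If $\nabla v(x)\ne0$, then $\Theta$ vanishes near $\Psi^{-1}(x)$, by Lemma \ref{lem:orth} and \eqref{eq:theta0}. By Lemmas \ref{lem:orth} and \ref{lem:psi}, either $\nabla u(x)=0$, or $\nabla U\perp\nabla V$ at $\Psi^{-1}(x)$ and $\Psi$ is a homothety near that point. In both cases $\nabla u(x)\perp\nabla v(x)$, and the slopes agree.

\smallskip
(b) and (c). Homeomorphisms preserve local minimizers, and diffeomorphisms preserve positivity of the slope. So we may work with $F$ and $G$.

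\emph{Case 1: $r>0$ and $t\in\inte J_k$, where $k=k(r)$.} By (P1), (P2), \eqref{eq:layer} and \eqref{eq:theta0}, we have $\partial_tF=-\partial_tG=\partial_tV>0$. Both slopes are positive.

\emph{Case 2: $r>0$ and $t\notin\inte J_k$, where $k=k(r)$.} Let $e=0$ if $t\notin J_k$. If $t\in\partial J_k$, let $e=\pm1$ point out of $J_k$. For small $\tau\ge0$ consider the path
\[
\tau\mapsto\big(t+\tau e,\ (1-\tau/r)\,y\big).
\]
Along it, $V$ is constant by (P1). The function $U$ does not exceed its initial value, since $U(t+\tau e,y)=U(t,y)$ by (P2) and \eqref{eq:layer}, and $U$ is nondecreasing in $r$. No $\Theta_j$ falls below its initial value: for $e=0$ this is monotonicity in $r$, and for $e\ne0$ it follows from \eqref{eq:theta0}.

Finally, $\Theta_k$ strictly exceeds its initial value for $\tau>0$. Indeed, $r\le\lambda^{k-1}$ or $k=0$, so $\zeta_k$ strictly increases along the path. Meanwhile $\omega_k$ is a positive constant if $e=0$, and passes from $0$ to positive values if $e\ne0$. Hence $(t,y)$ is a local minimizer of neither $F$ nor $G$.

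In the Lipschitz version, the gain in $\Theta_k$ is at least a positive multiple of $\tau$. For $e=0$ this follows from $\partial_\zeta\frac{\omega\zeta}{\omega+\zeta}=\frac{\omega^2}{(\omega+\zeta)^2}>0$. For $e\ne0$ it follows from $\frac{\omega\zeta}{\omega+\zeta}\ge\frac12\min\{\omega,\zeta\}$. So both slopes are positive.

\emph{Case 3: $r=0$.} By (P4), $G(t,0)=P_\infty(t)-\Theta(t,0)$ and $F(t,0)=G(t,0)+2V_\infty(t)$. The function $\Theta_k(\cdot,0)$ is locally constant outside $[-2,2]\setminus\inte J_k$. So (P3) and \eqref{eq:eps} give
\begin{equation}\label{eq:axis}
F(t,0)-F(t',0)\ \ge\ G(t,0)-G(t',0)\ \ge\ \frac12\int_{t'}^{t}P_\infty'\ >\ 0\qquad(-4\le t'<t).
\end{equation}
For $t<-4$ both functions equal $P_0$ up to a constant, and $P_0'<0$. Thus no point of the axis other than $p$ is a local minimizer, and the slopes are positive for $t\notin C\cup\{-4\}$.

Since $F$ and $G$ attain their minima, they do so at $p=\Psi(p)$.
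\end{proof}

\subsection{Sharpness of the thresholds}\label{ssec:end}

It remains to choose the blocks. Large blocks make $f$ and $g$ flat on $K$, while small blocks make their slopes infinite there.

\begin{proof}[Proof of Theorem \ref{thm:smooth}(b)]
Let $q=n-1+\alpha\in(1,n)$. Choose an integer $M\ge2$ with $M^{n-q}\ge(4\sqrt n)^q$. Set $N=M^n$ and $\rho=1/(4M\sqrt n)$, so that $1/N\le\rho^q$.

Divide the cube $[-1/\sqrt n,1/\sqrt n]^n\subset\inte B'$ into $N$ equal cubes with centers $b_i$, and put $R_i(x)=\rho x+b_i$. Each $R_i(B)$ lies in the interior of the $i$-th cube, so the compositions $R_w$ form a block system. We use the smooth version of $\Theta$, and a map $\Psi$ with $\Psi S_w=R_w\Psi$ on $B$.

By Proposition \ref{prop:pair}, it suffices to show that $f$ and $g$ are $\cC^{n-1,\alpha}$ with zero gradient on $K$. The terms coming from $\Theta$ and $\beta$ have these properties. So consider $\varphi=A\circ\Psi^{-1}$ with $A\in\{V,Q,P\}$. It is smooth outside $K\subset\inte B'$, and \eqref{eq:ss2} gives
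\begin{equation}\label{eq:ss3}
\varphi\circ R_w=c_{A,w}+a_A^{|w|}\varphi\quad\text{on }B',\qquad a_A\le\rho^q.
\end{equation}
Below, $\Lambda$ denotes constants independent of the points considered, and $\delta(x)=\dist(x,K)$.

Let $x\in B'\setminus K$, and let $w$ be the longest word with $x\in R_w(B')$. Then $R_w^{-1}(x)$ lies in the compact set $B'\setminus\bigcup_i\inte R_i(B')$, which misses $K$. Also $K\cap R_w(B)=R_w(K)$, and the rest of $K$ is at distance at least $\rho^{|w|}$ from $x$. Hence $\delta(x)$ is comparable to $\rho^{|w|}$. Differentiating \eqref{eq:ss3}, we obtain
\begin{equation}\label{eq:der}
\|D^j\varphi(x)\|\le\Lambda\,\delta(x)^{q-j},\qquad1\le j\le n.
\end{equation}

Now let $z\in K$ and $x\in B'\setminus\{z\}$, and let $w$ be the longest word with $x,z\in R_w(B')$. Then $\|x-z\|\ge\rho^{|w|+1}\dist(K,\partial B')$, so \eqref{eq:ss3} gives
\[
|\varphi(x)-\varphi(z)|\le\Lambda\|x-z\|^q.
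\]
Thus $D\varphi=0$ on $K$. Using \eqref{eq:der} and induction on $j$, we see that $D^j\varphi$ exists, is continuous, and vanishes on $K$ for $1\le j\le n-1$.

Finally, let $x,x'\in B'$ with $\delta(x)\ge\delta(x')$. We claim that
\[
\|D^{n-1}\varphi(x)-D^{n-1}\varphi(x')\|\le\Lambda\|x-x'\|^\alpha .
\]
If $\|x-x'\|\ge\delta(x)/2$, this follows from \eqref{eq:der} with $j=n-1$. Otherwise it follows from \eqref{eq:der} with $j=n$ along the segment $[x,x']$. Hence $\varphi\in\cC^{n-1,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:remov}, (b)$\Rightarrow$(a), for $n\ge2$]
An uncountable Borel set $I$ contains a nonempty compact perfect set $I_0$. After a translation, $0\in I_0$. Take $N=2$ and set
\[
d_k=\min_{|w|=k}\ \frac12\int_{\sigma_w(-3)}^{\sigma_w(-1)}P_\infty'>0.
\]
These numbers do not depend on the block system.

We choose the blocks recursively, with centers $R_w(0)\in I_0$. Given $R_w$, the set $\inte R_w(B')$ contains two distinct points of $I_0$. Take them as centers of $R_{w1}(B)$ and $R_{w2}(B)$. Take the ratios so small that these blocks are disjoint, lie in $\inte R_w(B')$, and have diameter at most $d_k/k$, where $k=|w|+1$. Then $K\subset I_0\subset I$.

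Use the Lipschitz version of $\Theta$. Let $z=\Psi(t,0)\in K$. For $k\ge1$, let $w$ be the word of length $k$ with $t\in\sigma_w([-1,1])$, and put $z_k=\Psi(\sigma_w(-3),0)$. Both $z$ and $z_k$ lie in $R_w(B)$. So $z_k\to z$, and \eqref{eq:axis} gives
\[
f(z)-f(z_k)\ \ge\ g(z)-g(z_k)\ \ge\ d_k\ \ge\ k\,\|z-z_k\|.
\]
Hence both slopes equal $+\infty$ on $K$. By Proposition \ref{prop:pair}, the slopes coincide everywhere, are finite outside $I$, and vanish only at $p$. Since $f(p)=g(p)$ and $f\ne g$, property (b) fails.
\end{proof}

\end{document}
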